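\documentclass{amsart}
\usepackage{amssymb,amsmath,eucal}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\spec}{\mathsf{Spec}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\ann}{\mathsf{ann}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\Supp}{\mathsf{Supp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rank}{rank}

\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\wt}{\widetilde}
\newcommand{\perf}{\mathcal D_{\mathrm{per}}}
\newcommand{\Tb}{\overline{\mathcal T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
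\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Torsion classes of finite type and minimal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Garkusha and Prest which
classifies the torsion classes of finite type in $\Mod R$
(respectively the tensor torsion classes of finite type in $\QGr A$)
by the Thomason subsets of $\spec R$ (respectively $\Proj A$). Both
cases are deduced from one lemma on minimal primes, without Gabriel
filters or Stone duality. The same lemma is used to reconstruct the
two schemes and, together with Gaussian elimination, to match the
torsion classes of finite type with the thick subcategories of
$\perf(R)$ without appeal to Thomason's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the geometry of a scheme can be read off from subcategories of
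the categories attached to it. The prototype is Gabriel's
recovery~\cite{Ga} of a noetherian scheme from its quasi-coherent
sheaves. Thick subcategories of perfect complexes were determined by
Hopkins~\cite{Hop} and Neeman~\cite{N1} over commutative noetherian
rings and by Thomason~\cite{T} in general, and such classifications
underlie the reconstruction theorems of Balmer~\cite{B} and
Buan-Krause-Solberg~\cite{BKS}. Garkusha and Prest~\cite{GP} found the
abelian counterpart for affine and projective schemes with no
noetherian hypothesis. Garkusha~\cite{G} later treated quasi-compact,
quasi-separated schemes.

The aim of this paper is a direct proof of the main theorem
of~\cite{GP}. Let $R$ be a commutative ring and let
$A=\bigoplus_{j\geq0}A_j$ be a commutative graded ring, finitely
generated as an $A_0$-algebra. Write $\QGr A$ for the quotient of the
category of graded $A$-modules by the torsion modules. A subset of a
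topological space is {\it Thomason\/} if it is a union of closed sets
with quasi-compact complements.

\begin{theo}[Classification]
Let $(X,\cc C)$ be $(\spec R,\Mod R)$ (respectively
$(\Proj A,\QGr A)$). The assignments
   $$V\mapsto\{M\in\cc C\mid\supp(M)\subseteq V\},\qquad
     \cc S\mapsto\bigcup_{M\in\cc S}\supp(M)$$
are mutually inverse bijections between
\begin{enumerate}
\item the Thomason subsets of $X$,
\item the torsion classes (respectively tensor torsion classes) of
finite type in $\cc C$.
\end{enumerate}
\end{theo}

The proof in~\cite[2.2, 6.4]{GP} translates torsion classes into
Gabriel filters, shows that products of finitely generated ideals
generate such a filter, and proves that an ideal maximal outside the
filter is prime. These steps are then repeated for graded filters. The
shortest other proof known to us, by Hrbek and
\v S\v tov\'\i\v cek~\cite[\S2]{HS}, covers the affine case. It keeps
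the first two steps, taking the second from~\cite{H}, and then passes
to filters of quasi-compact open sets and applies Stone duality.

None of these intermediate objects is needed. It is enough to know
that a non-zero module supported in a union of sets $V(I)$, with each
$I$ finitely generated, has a non-zero element killed by one of the
$I$ (Lemma~\ref{key}). This is seen in a few lines at a prime minimal
over an annihilator. Section~\ref{s2} deduces the classification for
ungraded and graded modules at once, starting from the definition of
finite type, and Section~\ref{s3} makes the formal passage to
$\QGr A$.

The primes in question are Bourbaki's weakly associated
primes~\cite[IV, \S1, Ex.~17]{Bo}. Their relation to torsion has been
studied by Cahen~\cite{C} and, for a single ideal, by
Rohrer~\cite{Ro}. We claim no novelty for the property of these primes
expressed by Lemma~\ref{key}; our point is that it replaces the whole
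apparatus above.

The lemma also leads to the two companion theorems of~\cite{GP}. The
first was obtained there from Thomason's theorem and a topology on the
indecomposable injective modules. We use neither, and the affine case
of Thomason's theorem is proved along the way.

\begin{theo}
Sending $\cc S$ to the class of perfect complexes with all homology
modules in $\cc S$ is a bijection between
\begin{enumerate}
\item the torsion classes of finite type in $\Mod R$,
\item the thick subcategories of $\perf(R)$.
\end{enumerate}
\end{theo}

The second concerns the ringed space $(\spec\cc C,\cc O_{\cc C})$
built from the lattice of (tensor) torsion classes of finite type.

\begin{theo}[Reconstruction]
For $(X,\cc C)$ as above there is a natural isomorphism of ringed
spaces $(X,\cc O_X)\cong(\spec\cc C,\cc O_{\cc C})$.
\end{theo}

No result of~\cite{GP} is used. We assume only textbook commutative
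and homological algebra and the basic properties of quotient
categories stated in the Appendix.

\section{Torsion classes and minimal primes}\label{s2}

Terminology for torsion classes and the facts (A1)--(A3) are collected
in the Appendix. In particular, a torsion class is of finite type when
every directed union of closed subobjects of a closed object is
closed.

In this section $A$ is any commutative ring graded by $\bb Z$ or by
the trivial group, and $\Gr A$ is its category of graded modules, with
shifts $M(n)_j=M_{n+j}$. For the trivial group this is $\Mod A$ and
conditions involving shifts are vacuous. {\bf Over a graded ring all
modules, ideals and elements are understood to be homogeneous.} Recall
that primality of a homogeneous ideal can be tested on homogeneous
elements, and that consequently the primes minimal over a homogeneous
ideal are homogeneous.

Let $\spec^hA$ be the set of homogeneous primes, and let $V(I)$ consist
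of those containing $I$. The graded module $M_P$ is obtained from $M$
by inverting the homogeneous elements outside $P$. Put
   $$\Supp(M)=\{P\in\spec^hA\mid M_P\neq0\}=\bigcup_{x\in M}V(\ann x).$$
Localization is exact and preserves direct sums, so for any
$V\subseteq\spec^hA$
   $$\cc S_V=\{M\in\Gr A\mid\Supp(M)\subseteq V\}$$
is a torsion class closed under shifts. The letter $\Lambda$ always
denotes a set of finitely generated ideals, and
$V(\Lambda)=\bigcup_{I\in\Lambda}V(I)$.

\begin{lem}\label{key}
If $M\neq0$ and $\Supp(M)\subseteq V(\Lambda)$, then $Iy=0$ for some
$I\in\Lambda$ and some non-zero $y\in M$.
\end{lem}

\begin{proof}
Take $0\neq x\in M$ and a prime $P$ minimal over $\ann x$. Then
$P\in\Supp(M)$, so $P$ contains some $I\in\Lambda$. The ordinary local
ring of $A/\ann x$ at $P$ has only one prime, so the finitely
generated ideal $I$ becomes nilpotent in it. Hence for some $n$ the
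homogeneous ideal $\ann(I^nx)$ contains an element $s\notin P$. We have
$sx\neq0$ because $\ann x\subseteq P$. Take $y\neq0$ in the last
non-zero term of the chain
$Asx\supseteq Isx\supseteq\cdots\supseteq I^nsx=0$.
\end{proof}

\begin{thm}[Classification]\label{main}
The assignments $V\mapsto\cc S_V$ and
$\cc S\mapsto\bigcup_{M\in\cc S}\Supp(M)$ are mutually inverse
bijections between
\begin{enumerate}
\item the subsets of $\spec^hA$ of the form $V(\Lambda)$,
\item the torsion classes of finite type in $\Gr A$ closed under
shifts.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V=V(\Lambda)$. Since $\Supp(A/I)=V(I)$, the supports of the
modules in $\cc S_V$ have union $V$. To see that $\cc S_V$ is of finite
type, let $N=\bigcup N_\lambda$ be a directed union of closed
submodules of a closed module $C$. By (A2) each $C/N_\lambda$ is
torsionfree, and we need the same for $C/N$. If $t(C/N)\neq0$, then
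Lemma~\ref{key} gives $y\in C\setminus N$ and $I\in\Lambda$ with
$Iy\subseteq N$. As $I$ is finitely generated, $Iy\subseteq N_\lambda$
for some $\lambda$. Then $y$ generates a non-zero submodule of
$C/N_\lambda$ supported in $V(I)$, which is impossible.

Conversely, let $\cc S$ be as in (2). Let $\Lambda$ consist of the
finitely generated ideals $I$ with $A/I\in\cc S$, and put
$V=V(\Lambda)$. It remains to show that $\cc S=\cc S_V$.

Let $M\in\cc S_V$. An element killed by some $I\in\Lambda$ generates a
quotient of a shift of $A/I$, hence a module in $\cc S$. So the
$\cc S$-torsionfree module $M/t_{\cc S}(M)$ has no non-zero element of
this kind. By Lemma~\ref{key} it vanishes, and $M\in\cc S$.

Let $x\in M\in\cc S$ and $J=\ann x$, so that $A/J\in\cc S$. Let
$N\subseteq A_{\cc S}$ be the directed union of the localizations
$I_{\cc S}$ of the finitely generated ideals $I\subseteq J$. Since
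$\cc S$ is of finite type, $A_{\cc S}/N$ is torsionfree by (A2). It also
lies in $\cc S$, because $N$ contains the image of $J$, and both $A/J$
and the cokernel of $A\to A_{\cc S}$ lie in $\cc S$. Thus
$N=A_{\cc S}$, and some $I_{\cc S}$ contains the image of $1$. Then
$A/I\to(A/I)_{\cc S}$ is zero, so $I\in\Lambda$ by (A1), and
$V(\ann x)\subseteq V(I)\subseteq V$. Therefore $M\in\cc S_V$.
\end{proof}

The quasi-compact open subsets of $\spec R$ are the finite unions of
principal open sets, so its Thomason subsets are exactly the sets
$V(\Lambda)$. For $A=R$ with the trivial grading group and
$\supp=\Supp$, Theorem~\ref{main} is therefore the affine case of the
Classification Theorem.

\begin{rem}
The last paragraph of the proof is the classical reduction to finitely
generated ideals (cf.~\cite[XIII.1.2]{St}, \cite[2.4]{H}).
In~\cite{H,HS} finite type means that direct limits of torsionfree
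modules are torsionfree. This implies our definition by (A2). The
converse follows from Theorem~\ref{main}, since by Lemma~\ref{key} a
module is $\cc S_{V(\Lambda)}$-torsionfree exactly when it receives no
non-zero map from the finitely presented modules $(A/I)(n)$,
$I\in\Lambda$.
\end{rem}

\section{Tensor torsion classes in the category $\QGr A$}\label{s3}

Now let $A$ be positively graded and finitely generated as an
$A_0$-algebra, so that the ideal $A_+=\bigoplus_{j>0}A_j$ is finitely
generated. Put $Z=V(A_+)$; then $\Proj A=\spec^hA\setminus Z$.

An inclusion $V(\ann x)\subseteq V(I)$ says that $I$ lies in the radical
of $\ann x$. Hence, for finitely generated $I$,
\begin{equation}\label{power}
 M\in\cc S_{V(I)}\iff\text{each element of $M$ is killed by a power of $I$.}
\end{equation}
In particular the class $\Tors A$ of modules whose elements are killed
by powers of $A_+$ equals $\cc S_Z$, and is of finite type by
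Theorem~\ref{main}.

Let $Q:\Gr A\to\QGr A=\Gr A/\Tors A$ be the localization functor. It
commutes with shifts, since $\Tors A$ is closed under them. Put
$\supp(M)=\Supp(M)\setminus Z$. By (A1) the map $M\to QM$ is an
isomorphism at every $P\in\Proj A$, so $\supp(QM)=\supp(M)$. A torsion
class $\cc S$ in $\QGr A$ is {\it tensor\/} if it contains
$M\boxtimes N=Q(M\otimes_AN)$ for all $M\in\cc S$ and $N\in\QGr A$.

\begin{lem}\label{lift}
Let $\cc S$ be a torsion class in $\QGr A$ and let
$\wt{\cc S}=\{M\in\Gr A\mid QM\in\cc S\}$. Then $\cc S$ is of finite
type if and only if $\wt{\cc S}$ is, and $\cc S$ is tensor if and only
if $\wt{\cc S}$ is closed under shifts.
\end{lem}

\begin{proof}
The two classes have the same closed objects by (A3). Directed unions
in $\QGr A$ are computed in $\Gr A$, because $\Tors A$ is of finite
type. This gives the first assertion.

For $M\in\QGr A$ the map $M\otimes A(n)\to M\otimes Q(A(n))$ is an
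isomorphism at every $P\in\Proj A$, so $Q$ inverts it. Thus
$M(n)\cong M\boxtimes Q(A(n))$. If $\cc S$ is tensor, it follows that
$\cc S$, and hence $\wt{\cc S}$, is closed under shifts. The converse
holds because $M\otimes N$ is a quotient of a direct sum of shifts
of~$M$.
\end{proof}

\begin{thm}[Classification]\label{proj}
The assignments $V\mapsto\{M\in\QGr A\mid\supp(M)\subseteq V\}$ and
$\cc S\mapsto\bigcup_{M\in\cc S}\supp(M)$ are mutually inverse
bijections between
\begin{enumerate}
\item the Thomason subsets of $\Proj A$,
\item the tensor torsion classes of finite type in $\QGr A$.
\end{enumerate}
\end{thm}

\begin{proof}
The sets $D(a)=\Proj A\setminus V(a)$ with $a\in A_+$ are affine and
form a basis of $\Proj A$, and $V(I)\setminus Z=V(IA_+)\setminus Z$. So
the closed sets with quasi-compact complement are the sets
$V(I)\setminus Z$ with $I$ finitely generated. Hence $V\mapsto V\cup Z$
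is a bijection from (1) to the sets $V(\Lambda)$ containing $Z$. By
Theorem~\ref{main} these correspond to the shift-closed torsion classes
of finite type containing $\Tors A$, which correspond to (2) by (A3)
and Lemma~\ref{lift}. The composite sends $V$ to
$\cc S_{V\cup Z}\cap\QGr A$, which is the stated class. Its inverse is
as stated because $\supp(Q(A/I))=V(I)\setminus Z$.
\end{proof}

This completes the proof of the Classification Theorem. We turn to its
applications.

\section{Thick subcategories and Gaussian elimination}

Let $\perf(R)\subseteq\cc D(R)$ consist of the complexes isomorphic to
bounded complexes of finitely generated projective modules. A {\it
thick\/} subcategory is a triangulated subcategory containing the
summands of its objects. Put $\supp(Y)=\bigcup_n\supp(H_n(Y))$. Like
Kock and Pitsch~\cite{KP}, we compare a perfect complex with a cyclic
module $R/I$ inside $\cc D(R)$. We do so by alternately killing and
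inverting an element, a device familiar from constructive
algebra~\cite{LQ}.

A {\it finite free\/} complex is a bounded complex $Y$ of free modules
with chosen finite bases. If $r$ is the total number of basis vectors,
its differential is an $r\times r$ matrix $d$. By Nakayama's lemma,
$P\in\supp(Y)$ if and only if $Y\otimes k(P)$ has non-zero homology,
where $k(P)$ is the residue field. This homology has total dimension
$r-2\rank(d\otimes k(P))$. Therefore
   $$\supp(Y)=V(I_Y),$$
where $I_Y$ is generated by the minors of $d$ of size
$\lceil r/2\rceil$ (and $I_Y=R$ if $r=0$). It follows that base change
takes $\supp(Y)$ to its inverse image.

If $E$ is a bounded complex of finitely generated projectives, then
$E\oplus E[1]$ is isomorphic in $\cc D(R)$ to a finite free complex.
Indeed, for each $E_i\neq0$ choose $E'_i$ with $E_i\oplus E_i'$ free of
finite rank, and add the complex $E_i'\xrightarrow{1}E_i'$ in degrees
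$i+1$ and $i$.

Fix a thick subcategory $\cc T$ of $\perf(R)$. Let $\Tb$ consist of the
$W\in\cc D(R)$ such that every morphism from a perfect complex to $W$
factors through an object of $\cc T$. The next lemma is formal and well
known (cf.~\cite[\S2]{N2}).

\begin{lem}\label{formal}
\begin{enumerate}
\item $\Tb$ is a thick subcategory of $\cc D(R)$, closed under direct
limits of complexes, and $\Tb\cap\perf(R)=\cc T$.
\item Let $B$ be a commutative $R$-algebra and $Y\in\Tb$ a finite free
complex over $B$. Then $Y\otimes_BN\in\Tb$ for every $B$-module $N$. In
particular, if $B\in\Tb$ then all $B$-modules lie in $\Tb$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Closure under shifts and summands is clear, and
$\Hom_{\cc D(R)}(C,-)$ commutes with direct limits of complexes for
perfect $C$. We have $\cc T\subseteq\Tb$, and a perfect complex in $\Tb$
is a retract of an object of $\cc T$. It remains to treat extensions.

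Call $u:C'\to C$ in $\perf(R)$ a $\cc T$-map if its cone is in $\cc T$.
A morphism $\phi:C\to W$ factors through $\cc T$ exactly when
$\phi u=0$ for some $\cc T$-map $u$. Let $W'\to W\to W''\to W'[1]$ be a
triangle with $W',W''\in\Tb$, and let $\phi:C\to W$. There is a
$\cc T$-map $u$ such that $\phi u$ vanishes in $W''$, and so lifts to
$\psi:C'\to W'$. There is a $\cc T$-map $v$ with $\psi v=0$. Then
$\phi uv=0$, and $uv$ is a $\cc T$-map by the octahedral axiom.

(2). Let $F$ be a free resolution of $N$. Then $Y\otimes_BN$ is
quasi-isomorphic to $Y\otimes_BF=\bigcup_nY\otimes_BF_{\leq n}$. The
successive quotients $Y\otimes_BF_n[n]$ are direct sums of shifts of
$Y$, so (1) applies.
\end{proof}

\begin{prop}\label{gauss}
Let $B$ be a commutative $R$-algebra and $Y$ a finite free complex over
$B$ with support $\spec B$. If $Y\in\Tb$, then $B\in\Tb$.
\end{prop}

\begin{proof}
We argue for all $B$ at once, by induction on $r$ and, for fixed $r$,
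on the number of non-zero entries of $d$. The hypotheses survive base
change by Lemma~\ref{formal}(2). If $r=0$ then $B=0$. If $r>0$ and
$d=0$, then a shift of $B$ is a summand of $Y$.

Otherwise there are basis vectors $e,e'$ such that $e'$ occurs in $de$
with a coefficient $a\neq0$. Over $B/aB$ the matrix has fewer non-zero
entries, so $B/aB\in\Tb$. Over $B_a$ we may replace the basis vector
$e'$ by $de$. Then $e$ and $de$ span an acyclic subcomplex, and the
quotient is finite free with $r-2$ basis vectors. So $B_a\in\Tb$.

The kernel and the cokernel of $B\to B_a$ are each the union of their
submodules killed by $a^n$, $n\geq0$, and the successive quotients are
$B/aB$-modules. By Lemma~\ref{formal} both lie in $\Tb$, and hence so
does $B$.
\end{proof}

\begin{thm}\label{thick}
The assignment
$\cc S\mapsto\{Y\in\perf(R)\mid H_n(Y)\in\cc S\text{ for all }n\}$ is a
bijection from the torsion classes of finite type in $\Mod R$ to the
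thick subcategories of $\perf(R)$.
\end{thm}

\begin{proof}
The class $\cc S_V$ is sent to the thick subcategory
$\cc T_V=\{Y\mid\supp(Y)\subseteq V\}$. By Theorem~\ref{main} we must
show that $V\mapsto\cc T_V$ is a bijection from Thomason subsets to
thick subcategories. It is injective because the Koszul complex on
finitely many generators of $I$ has support $V(I)$.

Given $\cc T$, let $\Lambda$ consist of the ideals $I_Y$ with
$Y\in\cc T$ finite free, and put $V=V(\Lambda)$. Then
$\cc T\subseteq\cc T_V$, since $E$ and $E\oplus E[1]$ have the same
support. Applying Proposition~\ref{gauss} to $Y\otimes_RR/I_Y$ and using
Lemma~\ref{formal}(2), we find that $\Tb$ contains every module killed
by an ideal in $\Lambda$.

Let $M\in\cc S_V$. By Zorn's lemma $M$ has a submodule $N$ maximal among
those in $\Tb$. If $N\neq M$, then Lemma~\ref{key} gives
$y\in M\setminus N$ and $I\in\Lambda$ with $Iy\subseteq N$. But then
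$N+Ry\in\Tb$, against maximality. So $\cc S_V\subseteq\Tb$. Every
complex in $\cc T_V$ is a finite iterated extension of shifts of its
homology modules, whence $\cc T_V\subseteq\Tb\cap\perf(R)=\cc T$.
\end{proof}

\section{The prime spectrum of the lattice of torsion classes}

Let $(X,\cc C)$ be as in the Introduction. To treat both cases
together, in the affine case we put $A=A_+=R$ with the trivial grading
group, so that $Z=\emptyset$ and $Q$ is the identity. Write
$V_X(I)=V(I)\cap X$.

Let $L$ be the lattice of (tensor) torsion classes of finite type in
$\cc C$. An element $\cc P\neq\cc C$ of $L$ is {\it prime\/} if
$\cc S\cap\cc S'\subseteq\cc P$, with $\cc S,\cc S'\in L$, forces
$\cc S\subseteq\cc P$ or $\cc S'\subseteq\cc P$. The primes form a space
$\spec L$ with open sets $\{\cc P\mid\cc S\not\subseteq\cc P\}$,
$\cc S\in L$. For the spaces below, a star denotes the same set with the
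Thomason subsets as its open sets. As in~\cite{BKS,GP} one puts
$\spec\cc C=(\spec L)^*$.

Once the classification is known, the following is an instance of the
dualities of Stone and Hochster~\cite{Hoc}. We check it directly.

\begin{prop}\label{points}
The map $f:P\mapsto\{M\in\cc C\mid M_P=0\}$ is a homeomorphism
$X\to\spec\cc C$.
\end{prop}

\begin{proof}
Identify $L$ with the lattice of Thomason subsets of $X$. For $P\in X$
put $W_P=\bigcup_{a\notin P}V_X(a)$. If $V$ is any union of closed
subsets of $X$, then
\begin{equation}\label{WP}
 V\not\subseteq W_P\iff P\in V.
\end{equation}
Hence $W_P$ is prime, it corresponds to $f(P)$, and it determines $P$.

Let $W\in L$ be prime, and let $P$ be the ideal generated by all $a$
with $V_X(a)\not\subseteq W$. For finitely generated $I$ we have
\begin{equation}\label{W}
 V_X(I)\not\subseteq W\iff I\subseteq P.
\end{equation}
Indeed, $V_X(I)\subseteq V_X(a)$ for $a\in I$, which gives one
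direction. If $I\subseteq P$, then $V_X(I)$ contains a finite
intersection of sets $V_X(a)\not\subseteq W$, and primality of $W$
gives the other. Since $V_X(A_+)=\emptyset$ and
$V_X(ab)=V_X(a)\cup V_X(b)$, we see from~\eqref{W} that $P$ is a prime
not containing $A_+$. Comparing~\eqref{WP} and~\eqref{W} gives $W=W_P$.
So $f$ is bijective, and by~\eqref{WP} it is a homeomorphism
$X^*\to\spec L$.

It remains to show that $X^{**}=X$. This will follow if the
quasi-compact open subsets of $X^*$ are the sets $V_X(J)$ with $J$
finitely generated. These form a basis closed under finite unions, so
we need only prove them quasi-compact. Let
$V_X(J)\subseteq V(\Lambda)$. After adding $A_+$ to $\Lambda$ we have
$\Supp(A/J)\subseteq V(\Lambda)$. For finite $F\subseteq\Lambda$ let
$N_F$ be the largest submodule of $A/J$ supported in $V(F)$, and let $N$
be the directed union of the $N_F$. If $Iy\subseteq N$ with
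$I\in\Lambda$, then $Iy\subseteq N_F$ for some $F$ containing $I$, so
$y\in N_F$. By Lemma~\ref{key}, $N=A/J$. Thus some $N_F$ contains $1$,
and $V(J)\subseteq V(F)$.
\end{proof}

\section{Reconstructing $\spec R$ and $\Proj A$}

Put $\cc O=Q(A)$. For an open set $U\subseteq\spec\cc C$ let $\cc S^U$
be the torsion class $\bigcap_{\cc P\in U}\cc P$ in $\cc C$. The sheaf
$\cc O_{\cc C}$ of~\cite{GP}, modelled on~\cite{B,BKS}, is associated to
the presheaf
   $$U\mapsto\End_{\cc C/\cc S^U}(\cc O),$$
whose restriction maps come from the localization functors.

\begin{thm}[Reconstruction]
The map $f$ extends to a natural isomorphism of ringed spaces
$(X,\cc O_X)\to(\spec\cc C,\cc O_{\cc C})$.
\end{thm}

\begin{proof}
Identify the two spaces by Proposition~\ref{points}. It suffices to
identify the presheaf with $\cc O_X$ on the basis of sets $U=D(a)$,
$a\in A_+$.

The preimage of $\cc S^U$ in $\Gr A$ is $\cc S_{V(a)}$, which equals
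$\{M\mid M_a=0\}$ by~\eqref{power}. By (A3) we have
$\cc C/\cc S^U=\Gr A/\cc S_{V(a)}$. The module $A_a$ is closed by (A1),
since $\Hom(M,A_a)=\Hom(M_a,A_a)$, and $A\to A_a$ has kernel and
cokernel in $\cc S_{V(a)}$. So $A_a$ is the image of $\cc O$ in the
quotient category, and
   $$\End_{\cc C/\cc S^U}(\cc O)=\End_{\Gr A}(A_a)=(A_a)_0=\cc O_X(U),$$
with $(A_a)_0$ acting by multiplication. If $D(b)\subseteq D(a)$, the
localization map $A_a\to A_b$ is the canonical ring homomorphism, this
being the only $A$-linear map sending $1$ to $1$. By its naturality,
restriction takes multiplication by $c$ to multiplication by the image
of $c$. These are the restriction maps of $\cc O_X$.
\end{proof}

\section{Appendix}

Let $\cc A$ be a Grothendieck category. A {\it torsion class\/} is a full
subcategory $\cc S$ closed under subobjects, quotients, extensions and
coproducts. Every object $M$ has a largest subobject
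$t(M)=t_{\cc S}(M)$ in $\cc S$. One calls $M$ {\it torsionfree\/} if
$t(M)=0$; the quotient $M/t(M)$ is always torsionfree. An object $C$ is
{\it closed\/} if $\Hom(T,C)=\Ext^1(T,C)=0$ for all $T\in\cc S$, and the
{\it quotient category\/} $\cc A/\cc S$ is the full subcategory of closed
objects. We quote the following from~\cite[Ch.~III]{Ga}.

\begin{itemize}
\item[(A1)] $\cc A/\cc S$ is a Grothendieck category, and its inclusion
in $\cc A$ has an exact left adjoint $M\mapsto M_{\cc S}$ which kills
precisely $\cc S$. The unit $M\to M_{\cc S}$ has kernel $t(M)$ and
cokernel in $\cc S$. An object $C$ is closed if and only if $\Hom(-,C)$
inverts all morphisms with kernel and cokernel in $\cc S$.
\end{itemize}

Following~\cite{GP}, we say that $\cc S$ is {\it of finite type\/} when
directed sums of subobjects are preserved by the inclusion of
$\cc A/\cc S$. The subobjects of $C$ in $\cc A/\cc S$ are its closed
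subobjects in $\cc A$, and their sum in $\cc A/\cc S$ is the
localization of their sum in $\cc A$. So the condition says that a
directed union of closed subobjects of a closed object is closed.

\begin{itemize}
\item[(A2)] A subobject $N$ of a closed object $C$ is closed if and only
if $C/N$ is torsionfree.
\end{itemize}

Indeed, for $T\in\cc S$ the long exact sequence gives $\Hom(T,N)=0$ and
$\Ext^1(T,N)\cong\Hom(T,C/N)$.

\begin{itemize}
\item[(A3)] Let $Q:\cc A\to\cc B=\cc A/\cc S_0$ be the localization at a
torsion class $\cc S_0$. Then $\cc S\mapsto\wt{\cc S}=Q^{-1}(\cc S)$ is a
bijection from the torsion classes in $\cc B$ to those in $\cc A$
containing $\cc S_0$, with inverse $\cc S'\mapsto\cc S'\cap\cc B$.
Moreover, $\cc S$ and $\wt{\cc S}$ have the same closed objects.
\end{itemize}

This too is standard, and we recall why. The functor $Q$ preserves
short exact sequences and coproducts, and up to isomorphism every short
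exact sequence or coproduct in $\cc B$ is the image of one in $\cc A$.
So $\cc S$ is a torsion class exactly when $\wt{\cc S}$ is. Clearly
$\wt{\cc S}\cap\cc B=\cc S$, and by (A1) a torsion class
$\cc S'\supseteq\cc S_0$ contains $M$ exactly when it contains $QM$. This
gives the bijection.

An $\wt{\cc S}$-closed object lies in $\cc B$. For $C\in\cc B$ we have
$\Hom_{\cc A}(u,C)\cong\Hom_{\cc B}(Qu,C)$ for every morphism $u$ of
$\cc A$. As $u$ runs over the morphisms with kernel and cokernel in
$\wt{\cc S}$, its image $Qu$ runs, up to isomorphism, over the morphisms
of $\cc B$ with kernel and cokernel in $\cc S$. The last assertion now
follows from (A1).

\end{document}
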